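\documentclass[12pt,twoside]{amsart}

\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{The Rank of a Tensor Product of Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\ra}{\rightarrow}
\newcommand{\br}{\underline{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

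The rank of a tensor product can be smaller than the product of the ranks. Its value has remained unknown even when the factors are binary forms, whose own ranks were found by Sylvester.

Upper bounds for such a rank come from writing down a decomposition, and lower bounds usually come from flattening the tensor to a matrix. A flattening can only detect border rank, however, and so the problem is to measure how far the rank exceeds it.

We show that for binary forms, regular matrix pencils and the monomials $x_0^a(x_1\cdots x_n)^b$ with $a\geq b$, border rank is multiplicative and the relative excess of rank over border rank is additive. This determines the rank of every tensor product of such factors.

\tableofcontents

\section{Introduction}

Given two tensors, we can place them side by side to form their \textit{tensor product}, whose order is the sum of the two orders. Decompositions of the factors multiply out to a decomposition of the product, so rank is submultiplicative. Christandl, Jensen and Zuiddam \cite{cjz} found that it need not be multiplicative: the binary cubic $x_0^2x_1$ has rank 3, whilst its tensor square has rank at most 8 (and exactly 8, by \cite{cf}). Border rank is not multiplicative in general either \cite{cgj}.

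One would then like to know what the rank of a product actually is, at least when the factors are fully understood. The standard examples of such factors are binary forms (see \cite{ik}), matrix pencils (\cite{gri}, \cite{jaja}) and monomials (\cite{ccg}). The problem for binary forms was taken up by Ballico, Bernardi, Christandl and Gesmundo \cite{bbcg}, who gave upper and lower bounds, and there are further lower bounds in \cite{bbgov} and \cite{tei}. For a product of two binary monomials, Ga{\l}\k{a}zka \cite{gal} gave an upper bound and showed that it is attained in two special cases. For products of the monomials $x_0^{d-1}x_1$, the best upper bound is that of Canino, Casarotti and Santarsiero \cite{ccs}.

It will turn out that one formula covers all binary forms, all regular pencils, and a class of forms in more variables which we shall call \textit{balanced}. Write $R$ for rank and $\br$ for border rank. Our main result is \textbf{Theorem \ref{main}}, that if $T=T_1\otimes\dots\otimes T_k$ is a product of such factors, then
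\begin{displaymath}
\br(T)=\prod_j\br(T_j)\qquad\textnormal{and}\qquad
\frac{R(T)}{\br(T)}-1=\sum_j\Big(\frac{R(T_j)}{\br(T_j)}-1\Big).
\end{displaymath}
For binary forms, this holds whether or not the decompositions are required to respect the symmetry of the factors.

We shall first recall the notions of rank and describe the factors. We then introduce \textit{ladders}, which are chains of flattenings, to give the lower bound. After that, we construct a matching decomposition on a fibre product of curves.

Several ingredients are borrowed. Flattenings by vector bundles are due to Landsberg and Ottaviani \cite{lo}. Their multiplicativity was observed in \cite{cjz}, and Oeding \cite{oed} used them to find the border rank of $(x_0\cdots x_n)^b$. The bundles we need are the Ulrich bundles of Eisenbud and Schreyer \cite{es}, in the form given by Beauville \cite{bea}. Following a Hilbert function one step at a time goes back to Ranestad and Schreyer \cite{rs}, and was recently done for multigraded rings in \cite{hjkks}. The idea of separating the points on a hyperplane from those off it is due to Carlini, Catalisano and Geramita \cite{ccg}.

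Lastly, we shall see that ladders apply beyond these families. If a concise tensor of order three has minimal border rank $N$ but larger rank, then its $k^{th}$ power has rank of order exactly $kN^k$ (\textbf{Theorem \ref{powers}}).

\section{Tensor Rank}

We work over $\bc$ throughout. It is convenient to regard a tensor as a linear functional on polynomials, since this treats all the kinds of symmetry at once.

\subsection{Tensors and decompositions}

\begin{definition}
A {\em format} is a pair $(Y,L)$, where $Y$ is a product of projective spaces and $L=\co_Y(d_1,\dots,d_s)$ with each $d_i\geq 1$. A {\em tensor} of this format is a linear functional $T$ on $H^0(Y,L)$.
\end{definition}

Each point of $Y$ gives a tensor (up to a scalar), namely evaluation at that point.

\begin{definition}
A finite set $X\subseteq Y$ {\em decomposes} $T$ if $T$ is a linear combination of evaluations at points of $X$, or equivalently if $T$ kills every section of $L$ that vanishes on $X$. The {\em rank} $R(T)$ is the least size of such a set. The {\em border rank} $\br(T)$ is the least $r$ for which $T$ is a limit of tensors of rank at most $r$.
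\end{definition}

\begin{remark}
If every $d_i$ is 1 then this is the usual tensor rank, and if $s=1$ then it is the Waring rank. In general it is called the partially symmetric rank.
\end{remark}

\subsection{Constructions with tensors}\label{constructions}

We shall use the following operations.
\begin{itemize}
\item[$\bullet$] Tensors $T_1$ and $T_2$ of formats $(Y_1,L_1)$ and $(Y_2,L_2)$ have a \textit{product} $T_1\otimes T_2$, of format $(Y_1\times Y_2,L_1\boxtimes L_2)$. Both $R$ and $\br$ are submultiplicative.
\item[$\bullet$] Given $\iota\colon Y\ra Y'$ with $\iota^*L'\cong L$, a tensor $T$ of format $(Y,L)$ has a \textit{pushforward} $T\circ\iota^*$, of format $(Y',L')$. This increases neither $R$ nor $\br$, and it commutes with products.
\item[$\bullet$] In particular, a tensor of format $(\bp^n,\co(d))$ can be pushed forward along the diagonal to the format $((\bp^n)^d,\co(1,\dots,1))$. The result is its \textit{polarisation}, which is the same tensor with its symmetry forgotten.
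\end{itemize}

\subsection{Apolarity preliminaries}

Let $S=\bc[y_0,\dots,y_n]$ act on $\bc[x_0,\dots,x_n]$ by differentiation. A non-zero form $f$ of degree $d\geq 1$ is then a functional on $S_d$, i.e. a tensor of format $(\bp^n,\co(d))$. Its annihilator in $S$ is denoted $f^\perp$. We recall some standard facts (see \cite{ik}).
\begin{itemize}
\item[$\bullet$] A homogeneous ideal $I$ lies in $f^\perp$ precisely when $f$ kills $I_d$.
\item[$\bullet$] If $f^\perp$ is generated by $n+1$ forms, of degrees $e_0,\dots,e_n$, then these are a regular sequence, $\dim S/f^\perp=\prod e_i$ and $d=\sum(e_i-1)$.
\item[$\bullet$] If $f$ is binary (i.e. $n=1$), then $f^\perp$ is generated by two forms.
\end{itemize}

\section{Forms and Pencils}

To each of our factors we shall attach two numbers, $N$ and $\epsilon$. These will turn out to be its border rank and the relative excess of its rank.

\subsection{Balanced forms}

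\begin{definition}\label{balanced}
A form $f$ in $n+1\geq 2$ variables is {\em balanced} if we can write
\begin{displaymath}
f^\perp=(g_1,\dots,g_n,h),\qquad \deg g_1=\dots=\deg g_n=e\leq\deg h,
\end{displaymath}
in such a way that one of the following holds:
\begin{itemize}
\item[1)] the scheme $Z\subseteq\bp^n$ defined by $g_1,\dots,g_n$ is reduced;
\item[2)] $g_1$ is divisible by the square of a linear form, and $h$ has a factor of degree $e$.
\end{itemize}
Put $c=0$ for a form of type 1, and $c=\deg h-e$ for a form of type 2. We then define $N(f)=e^n$ and $\epsilon(f)=c/e$.
\end{definition}

We fix such a choice of generators for each balanced form. Note that $Z$ is a finite scheme of degree $e^n$ on which $h$ has no zeros, and that
\begin{equation}\label{degree}
d=(n+1)(e-1)+(\deg h-e).
\end{equation}

\begin{example}\label{examples}\leavevmode
\begin{itemize}
\item[$\bullet$] Every binary form is balanced, since $g_1$ either has distinct roots or does not, and $h$ splits into linear factors.
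\item[$\bullet$] For $a\geq b\geq 1$, the monomial $x_0^a(x_1\cdots x_n)^b$ is balanced of type 2. Here $g_i=y_i^{b+1}$ and $h=y_0^{a+1}$, so that $e=b+1$ and $c=a-b$.
\end{itemize}
\end{example}

\begin{remark}
Waring ranks of some forms with a complete intersection annihilator are computed in \cite{bcms}, including the ordinary product of two binary forms in separate variables. That is a rank on $\bp^3$, whereas the rank of the tensor product is taken on $\bp^1\times\bp^1$.
\end{remark}

\subsection{Properties of balanced forms}

\begin{proposition}\label{easy}
A balanced form has $\br(f)\leq N(f)$. If it is of type 1, then $R(f)\leq N(f)$.
\end{proposition}

\begin{proof}
The ideal of $Z$ is $(g_1,\dots,g_n)$, which lies in $f^\perp$. So if $Z$ is reduced, it decomposes $f$. In general, perturb the $g_i$ so that they define $e^n$ distinct points. The degree $d$ part of the ideal has constant dimension under this perturbation, so the space of functionals that kill it varies continuously. Thus $f$ is a limit of forms of rank at most $e^n$.
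\end{proof}

Since $f$ kills the ideal of $Z$, there is a functional $\lambda$ on $H^0(\co_Z(d))$ with $f(\phi)=\lambda(\phi|_Z)$ for all $\phi\in S_d$.

\begin{proposition}\label{perfect}
For any vector bundle $F$ on $Z$, the pairing
\begin{displaymath}
H^0(F)\times H^0(F^\vee(d))\ra\bc,\qquad (u,u')\mapsto\lambda(\langle u,u'\rangle)
\end{displaymath}
is perfect.
\end{proposition}

\begin{proof}
Bundles on a finite scheme are trivial, so we may take $F=\co_Z$. If the pairing were degenerate, then $\lambda$ would vanish on a non-zero submodule of $\co_Z(d)$. The ideal $I$ of some proper subscheme $Z'\subset Z$ would then lie in $f^\perp$. As $h$ has no zeros on $Z'$, this gives
\begin{displaymath}
e^n\deg h=\dim S/f^\perp\leq\dim S/(I,h)=\deg Z'\cdot\deg h,
\end{displaymath}
which is impossible because $\deg Z'<e^n$. (This is the count of \cite{rs}.)
\end{proof}

\subsection{Pencils and binary forms}\label{pencils}

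A tensor $P$ of format $(\bp^{N-1}\times\bp^{N-1}\times\bp^{m-1},\co(1,1,1))$ assigns an $N\times N$ matrix $P(y)$ to each linear form $y$ on $\bp^{m-1}$. We call these matrices the \textit{slices} of $P$.

\begin{definition}
A {\em regular pencil} is such a tensor with $m=2$ and with some slice invertible. Choose coordinates so that $P(y_0)$ is the identity, and let $A=P(y_1)$. Let $c$ be the number of invariant factors of $A$ that have a repeated root. We then define $N(P)=N$ and $\epsilon(P)=c/N$.
\end{definition}

Each invariant factor divides the next. So if $c>0$, there is an eigenvalue $\alpha$ for which $A$ has exactly $c$ Jordan blocks of size at least 2. Note also that $\br(P)\leq N$, since diagonalisable matrices are dense.

\begin{proposition}\label{split}
A regular pencil $P$ is a sum of pushforwards of binary forms $f_i$, with
\begin{displaymath}
\sum_i N(f_i)=N(P)\qquad\textnormal{and}\qquad\sum_i N(f_i)\epsilon(f_i)=N(P)\epsilon(P).
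\end{displaymath}
\end{proposition}

\begin{proof}
Put $A$ in rational canonical form. It suffices to treat one block, so suppose that $A$ is multiplication by $z$ on $\bc[z]/(q)$, with $q$ monic of degree $e\geq 1$. Let $\mu$ send a polynomial to the coefficient of $z^{e-1}$ in its remainder modulo $q$. The bilinear form $\mu(uv)$ on $\bc[z]/(q)$ is non-degenerate. Using it to identify this space with its dual, the pencil becomes
\begin{displaymath}
(u,v,y)\mapsto\mu(uvy),\qquad \deg u,\deg v\leq e-1,\quad\deg y\leq 1.
\end{displaymath}
This is the pushforward, along $\bp^1\ra\bp^{e-1}\times\bp^{e-1}\times\bp^1$, of the binary form $f$ given by restricting $\mu$ to polynomials of degree at most $2e-1$.

By non-degeneracy, $f^\perp$ is zero in degrees below $e$. In degree $e$ it contains the homogenisation of $q$, which we may therefore take as $g_1$, and (\ref{degree}) gives $\deg h=e+1$. Hence $N(f)=e$, and $N(f)\epsilon(f)$ is 1 or 0 according as $q$ has a repeated root or not.
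\end{proof}

\section{Ladders}

\subsection{Flattenings}\label{flattenings}

Let $T$ be a tensor of format $(Y,L)$, and let $E$ be a vector bundle of rank $\rho$ on $Y$.

\begin{definition}
The {\em flattening} $M_T(E)$ is the quotient of $H^0(E)$ by the left kernel of the pairing
\begin{displaymath}
H^0(E)\times H^0(E^\vee\otimes L)\ra\bc,\qquad (u,u')\mapsto T(\langle u,u'\rangle).
\end{displaymath}
\end{definition}

\begin{nota}
For a finite set $X\subseteq Y$, let $V_X(E)$ be the image of $H^0(E)$ in the sum of fibres $\bigoplus_{p\in X}E_p$.
\end{nota}

We have the following properties.
\begin{itemize}
\item[$\bullet$] If $X$ decomposes $T$, then a section vanishing on $X$ lies in the left kernel. So there is a surjection $V_X(E)\ra M_T(E)$, and
\begin{equation}\label{sandwich}
\dim M_T(E)\leq\dim V_X(E)\leq\rho|X|.
\end{equation}
\item[$\bullet$] The dimension of $M_T(E)$ is the rank of a matrix that depends linearly on $T$. Passing to limits in (\ref{sandwich}) therefore gives $\dim M_T(E)\leq\rho\,\br(T)$.
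\item[$\bullet$] A section $y$ of a line bundle $H$ induces a map $M_T(E)\ra M_T(E\otimes H)$, because $\langle yu,u'\rangle=\langle u,yu'\rangle$.
\item[$\bullet$] By the K\"unneth formula, $M_{T_1\otimes T_2}(E_1\boxtimes E_2)=M_{T_1}(E_1)\otimes M_{T_2}(E_2)$, compatibly with these maps.
\end{itemize}

\subsection{The defect}

The first inequality in (\ref{sandwich}) is where information about rank is lost. We recover it by comparing $V_X(E)$ with $V_X(E\otimes H)$.

\begin{definition}
Let $H$ be a globally generated line bundle, let $y\in H^0(H)$, and let $K$ be the kernel of $y\colon M_T(E)\ra M_T(E\otimes H)$. The {\em defect} of $y$ is
\begin{displaymath}
\delta_T(E,y)=\dim\frac{M_T(E\otimes H)}{y\,M_T(E)+H^0(H)\cdot K}~.
\end{displaymath}
\end{definition}

\begin{proposition}\label{step}
If $X$ decomposes $T$, then
\begin{displaymath}
\dim V_X(E\otimes H)\geq\dim V_X(E)+\delta_T(E,y).
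\end{displaymath}
\end{proposition}

\begin{proof}
Write $V=V_X(E)$ and $V^+=V_X(E\otimes H)$. Choose $x\in H^0(H)$ that is non-zero at every point of $X$. Multiplication by $x$ and by $y$ both map $V$ into $V^+$, and the former is injective. Let $V_0$ be the kernel of the latter.

The elements of $yV$ vanish at those points of $X$ where $y=0$, whilst the elements of $xV_0$ vanish at all the others. The two subspaces are thus independent, and
\begin{displaymath}
\dim(yV\oplus xV_0)=(\dim V-\dim V_0)+\dim V_0=\dim V.
\end{displaymath}
Now the image of $V_0$ in $M_T(E)$ lies in $K$. So the surjection $V^+\ra M_T(E\otimes H)$ sends $yV\oplus xV_0$ into $y\,M_T(E)+xK$, and the codimension of $yV\oplus xV_0$ in $V^+$ is at least $\delta_T(E,y)$.
\end{proof}

\begin{remark}
This is the point at which we use that $X$ is reduced, and so the estimate can see past border rank.
\end{remark}

\subsection{Ladders and products}

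\begin{definition}
A {\em ladder of width $N$} for $T$ consists of
\begin{itemize}
\item[$\bullet$] a vector bundle $E_0$, of rank $\rho\geq 1$;
\item[$\bullet$] globally generated line bundles $H_1,\dots,H_s$ (where $s\geq 0$), with sections $y^{(i)}\in H^0(H_i)$,
\end{itemize}
such that the bundles $E_i=E_0\otimes H_1\otimes\dots\otimes H_i$ satisfy $\dim M_T(E_i)=\rho N$ for $0\leq i\leq s$. The {\em height} of the ladder is
\begin{displaymath}
\frac{1}{\rho N}\sum_{i=1}^s\delta_T(E_{i-1},y^{(i)}).
\end{displaymath}
\end{definition}

\begin{proposition}\label{lower}
If $T$ has a ladder of width $N$ and height $\epsilon$, then $\br(T)\geq N$ and $R(T)\geq N(1+\epsilon)$.
\end{proposition}

\begin{proof}
The first bound comes from the flattening by $E_0$. If $X$ decomposes $T$, then (\ref{sandwich}) and Proposition \ref{step} give
\begin{displaymath}
\rho|X|\geq\dim V_X(E_s)\geq\dim V_X(E_0)+\rho N\epsilon\geq\rho N(1+\epsilon).\qedhere
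\end{displaymath}
\end{proof}

\begin{proposition}\label{stack}
If $T$ and $T'$ have ladders of widths $N,N'$ and heights $\epsilon,\epsilon'$, then $T\otimes T'$ has a ladder of width $NN'$ and height $\epsilon+\epsilon'$.
\end{proposition}

\begin{proof}
We climb one ladder and then the other, using the bundles
\begin{displaymath}
E_0\boxtimes E'_0,~\dots,~E_s\boxtimes E'_0,~E_s\boxtimes E'_1,~\dots,~E_s\boxtimes E'_{s'}.
\end{displaymath}
Each has rank $\rho\rho'$, and each flattening has dimension $\rho N\rho'N'$. During the first climb, all the spaces and maps in the definition of the defect are tensored with $M_{T'}(E'_0)$, so each defect is multiplied by $\rho'N'$. Likewise, each defect in the second climb is multiplied by $\rho N$. The two climbs therefore contribute $\epsilon$ and $\epsilon'$ to the height.
\end{proof}

\subsection{Ladders for forms and pencils}

For a form in more than two variables, flattenings by line bundles are generally too small. We use the following bundle instead, as constructed in \cite{bea}.

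\begin{nota}
Let $\sigma\colon(\bp^1)^n\ra\bp^n$ be the quotient by the symmetric group. It is finite and flat, and $\sigma^*\co(1)=\co(1,\dots,1)$. Given $e\geq 1$, put
\begin{displaymath}
U=\sigma_*\co(e-1,2e-1,\dots,ne-1).
\end{displaymath}
This is a vector bundle of rank $\rho=n!$. For $n=1$ it is just $\co(e-1)$.
\end{nota}

\begin{proposition}\label{ulrich}
Let $f$ be balanced. For $0\leq i\leq\deg h-e$, restriction to $Z$ induces an isomorphism
\begin{displaymath}
M_f(U(i))\cong H^0(U(i)|_Z),
\end{displaymath}
and this space has dimension $\rho e^n$.
\end{proposition}

\begin{proof}
For $1\leq l\leq n$, the bundle $U(-le)$ is the pushforward of a line bundle having degree $-1$ on the $l^{th}$ copy of $\bp^1$. So all of its cohomology vanishes. The Koszul complex of $g_1,\dots,g_n$ resolves $U\otimes\mathcal I_Z$ by sums of these bundles, and hence $H^0(U)\ra H^0(U|_Z)$ is bijective.

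Put $U'=U^\vee((n+1)(e-1))$. The cohomology of $U'(-le)$ is Serre dual to that of $U(-(n+1-l)e)$, so the same argument applies to $U'$. Multiplying by a linear form with no zeros on $Z$, we see that restriction to $Z$ is surjective on sections for every non-negative twist of $U$ or $U'$.

By (\ref{degree}), we have $U(i)^\vee(d)=U'(\deg h-e-i)$. So both sides of the pairing that defines $M_f(U(i))$ restrict onto the sections over $Z$. The pairing factors through these restrictions, where it is perfect by Proposition \ref{perfect}.
\end{proof}

\begin{proposition}\label{ladders}
Let $T$ be a balanced form, the polarisation of a binary form, or a regular pencil. Then $T$ has a ladder of width $N(T)$ and height $\epsilon(T)$, where a polarisation is given the same $N$ and $\epsilon$ as the original form.
\end{proposition}

\begin{proof}
We take the three cases in turn.

1) Let $f$ be balanced. We use the bundles $U,U(1),\dots,U(c)$, which have width $e^n$ by Proposition \ref{ulrich}. If $c=0$ there is nothing more to do. Otherwise $g_1$ is divisible by $y^2$ for some linear form $y$, and we use this $y$ at every step.

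The form $g_1$ is not a zero divisor on the curve defined by $g_2,\dots,g_n$ (which is $\bp^1$ if $n=1$), and so neither is $y$. The annihilator of $y$ in $\co_Z$ is therefore generated by $g_1/y$, which is a multiple of $y$. It follows that at the step from $U(i-1)$ to $U(i)$ we have $K\subseteq y\,H^0(U(i-2)|_Z)$, and so
\begin{displaymath}
S_1\cdot K\subseteq y\,H^0(U(i-1)|_Z).
\end{displaymath}
The defect is then the dimension of the space of sections of $U(i)$ over $Z\cap\{y=0\}$. This scheme is the complete intersection of $y,g_2,\dots,g_n$, so the defect is $\rho e^{n-1}$. There are $c$ steps, giving height $c/e$.

2) Let $f$ be binary, and consider its polarisation on $(\bp^1)^d$. For $0\leq i\leq c$, let $E_i$ be the line bundle having degree 1 on the first $e-1+i$ copies of $\bp^1$ and degree 0 on the rest. Restriction to the diagonal is surjective on the sections of both $E_i$ and $E_i^\vee\otimes L$. So the flattening by $E_i$ is $M_f(\co(e-1+i))$, and the maps between the flattenings are those of the previous case. The width and the height are thus unchanged.

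3) Let $P$ be a regular pencil. Take $E_0=\co(1,0,0)$ and $H_1=\co(0,0,1)$. Both flattenings are $\bc^N$, and a linear form $y$ acts by its slice $P(y)$. If $c=0$ we use $E_0$ alone. Otherwise take $y=y_1-\alpha y_0$, with $\alpha$ as in \ref{pencils}. Every slice preserves $K=\ker(A-\alpha)$, and one slice is the identity. So the defect is
\begin{displaymath}
\dim\frac{\bc^N}{\im(A-\alpha)+\ker(A-\alpha)}~.
\end{displaymath}
This counts the Jordan blocks of size at least 2 with eigenvalue $\alpha$, of which there are $c$.
\end{proof}

\section{The decompositions of a product}

\subsection{An example}

We first look at a case in which everything can be written down.

\begin{example}
Consider $x_0^4x_1^2\otimes x_0^3x_1$. The factors have ranks 5 and 4, and the bounds of \textnormal{\cite{gal}} place the rank of the product between 12 and 16. Our ladder has width $3\cdot 2=6$ and defects $2,2,3,3$, so the rank is at least 16.

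Let $z_j=y_1/y_0$ on the $j^{th}$ copy of $\bp^1$. Up to a scalar, the tensor extracts the coefficient of $z_1^2z_2$ from a polynomial of bidegree at most $(6,4)$. Take the points
\begin{displaymath}
(z_1,z_2)=(\zeta^2,\zeta^3),\qquad\zeta^{16}=1,
\end{displaymath}
with weights $\zeta^{-7}/16$. The weighted sum of $z_1^iz_2^j$ is 1 if $2i+3j\equiv 7 \pmod{16}$, and is 0 otherwise. The only solution with $0\leq i\leq 6$ and $0\leq j\leq 4$ is $(2,1)$, so these 16 points decompose the tensor.
\end{example}

Notice that the points lie on the curve $z_1^3=z_2^2$, along which the generators $g_1$ of the two factors are equal. The general construction uses a curve of the same kind.

\subsection{Construction of decompositions}\label{construction}

Let $f_1,\dots,f_k$ be balanced forms of type 2, and let $T$ be their product, on $Y=\bp^{n_1}\times\dots\times\bp^{n_k}$.

\begin{nota}
The data belonging to $f_j$ carry a subscript $j$. Write $h_j=g_{j0}m_j$, where $\deg g_{j0}=e_j$ and $\deg m_j=c_j$. Put
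\begin{displaymath}
N=\prod_j e_j^{n_j},\qquad \epsilon=\sum_j c_j/e_j,\qquad m=\prod_j m_j,\qquad Z=\prod_j Z_j.
\end{displaymath}
Finally, put $a_j=d_j-c_j$, which equals $(n_j+1)(e_j-1)$ by (\ref{degree}). We write $\co(\mathbf a)$ for $\co_Y(a_1,\dots,a_k)$, and similarly $\co(\mathbf c)$ and $\co(\mathbf d)$.
\end{nota}

\subsubsection{Step 1: The curve}

The forms $g_{j0},\dots,g_{jn_j}$ have no common zero. They therefore define a finite flat map
\begin{displaymath}
\pi_j\colon\bp^{n_j}\ra\bp^{n_j}
\end{displaymath}
of degree $e_j^{n_j}$, whose fibre over $[1:0:\dots:0]$ is $Z_j$. Choose a non-zero $v_j\in\bc^{n_j}$ such that $\pi_j$ is \'etale over $[1:v_j]$. Let $C\subseteq\bp^1\times Y$ be the fibre product defined by
\begin{displaymath}
\pi_j(p_j)=[t_0:t_1v_j]\qquad\textnormal{for } j=1,\dots,k,
\end{displaymath}
where $[t_0:t_1]\in\bp^1$, and let $\tau\colon C\ra\bp^1$ be the projection.

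The map $\tau$ is finite and flat of degree $N$, and it is \'etale over $[1:1]$. So $C$ is a reduced projective curve (possibly singular or reducible). The fibre of $\tau$ over $[1:0]$ is $Z$. On $C$, the bundle $\tau^*\co(1)$ has degree $N$ and is isomorphic to the pullback of $\co(e_j)$ from the $j^{th}$ factor. The pullback of $\co(1)$ from that factor thus has degree $N/e_j$.

\subsubsection{Step 2: The points}

The line bundle $\co(\mathbf c)\otimes\tau^*\co(1)$ on $C$ has degree $N(1+\epsilon)$. Consider its sections
\begin{displaymath}
\beta\,t_0m+t_1w,\qquad\beta\in\bc,\quad w\in H^0(Y,\co(\mathbf c)).
\end{displaymath}
These have no common zero, since $t_0m$ has no zeros on $Z$ and $t_1$ has none elsewhere. By Bertini's theorem, a general such section avoids the singular points of $C$ and has only simple zeros. We may scale it to have the form
\begin{displaymath}
s=t_0m+t_1w.
\end{displaymath}
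Its zero scheme $X$ is then a set of $N(1+\epsilon)$ distinct points.

\subsubsection{Step 3: Sections on the curve}

The polynomial ring $S_j$ is a free module over $\bc[g_{j0},\dots,g_{jn_j}]$, with a homogeneous basis whose degrees are at most $a_j$. Hence
\begin{displaymath}
\pi_{j*}\co(a_j)=\bigoplus_b\co(u_b),
\end{displaymath}
where $b$ runs over the basis elements whose degree has the form $a_j-u_be_j$ for an integer $u_b$, necessarily non-negative. Pushforward along finite maps commutes with base change and with products, so
\begin{equation}\label{pushforward}
\tau_*\co_C(\mathbf a)=\bigoplus_{b_1,\dots,b_k}\co_{\bp^1}(u_{b_1}+\dots+u_{b_k}).
\end{equation}
In the fibre over $[1:0]$, the summand indexed by $(b_1,\dots,b_k)$ is spanned by the restriction to $Z$ of
\begin{equation}\label{monomials}
\prod_j b_j\,g_{j0}^{u_{b_j}}.
\end{equation}

Now let $\psi$ be any section of $\co(\mathbf a)\otimes\tau^*\co(-1)$ on $C$. Since $\co_{\bp^1}(-1)$ has no sections, $\psi$ has no component in those summands of (\ref{pushforward}) for which every $u_{b_j}$ is zero. So $(t_0\psi)|_Z$ is a linear combination of the products (\ref{monomials}) in which some $u_{b_j}\geq 1$.

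\subsubsection{Step 4: The points decompose the tensor}

\begin{proposition}\label{upper}
The image of $X$ in $Y$ decomposes $T$. In particular, $R(T)\leq N(1+\epsilon)$.
\end{proposition}

\begin{proof}
Let $\phi\in H^0(Y,\co(\mathbf d))$ vanish on $X$. As $X$ is the zero scheme of $s$, we have $\phi|_C=s\psi$ for a section $\psi$ of $\co(\mathbf a)\otimes\tau^*\co(-1)$. Since $t_1$ vanishes on $Z$, this gives
\begin{displaymath}
\phi|_Z=m\cdot(t_0\psi)|_Z.
\end{displaymath}
The value $T(\phi)$ depends only on $\phi|_Z$, because $f_j$ factors through $Z_j$ for each $j$. By Step 3, it is therefore a linear combination of the numbers
\begin{displaymath}
\prod_j f_j\big(m_j\,b_j\,g_{j0}^{u_{b_j}}\big),
\end{displaymath}
in each of which some $u_{b_j}\geq 1$. For that $j$, the argument of $f_j$ is a multiple of $m_jg_{j0}=h_j$, which lies in $f_j^\perp$. Thus $T(\phi)=0$.
\end{proof}

\section{Returning to the rank of a product}

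We now have a lower bound from ladders and an upper bound from curves, and it only remains to compare them.

\subsection{The formula}

\begin{theorem}\label{main}
Suppose that each of $T_1,\dots,T_k$ is a balanced form (for instance, any binary form), the polarisation of a binary form, or a regular pencil. Let $T=T_1\otimes\dots\otimes T_k$. Then
\begin{displaymath}
\br(T)=\prod_j N(T_j)\qquad\textnormal{and}\qquad R(T)=\prod_j N(T_j)\cdot\Big(1+\sum_j\epsilon(T_j)\Big).
\end{displaymath}
Consequently $\br(T)=\prod_j\br(T_j)$, and
\begin{displaymath}
\frac{R(T)}{\br(T)}-1=\sum_j\Big(\frac{R(T_j)}{\br(T_j)}-1\Big).
\end{displaymath}
\end{theorem}

\begin{proof}
Write $N_j=N(T_j)$ and $\epsilon_j=\epsilon(T_j)$. By Propositions \ref{ladders} and \ref{stack}, $T$ has a ladder of width $\prod N_j$ and height $\sum\epsilon_j$. Proposition \ref{lower} then gives both lower bounds.

Each factor has $\br(T_j)\leq N_j$, by Proposition \ref{easy}, \ref{constructions} and \ref{pencils}. Border rank is submultiplicative, so $\br(T)=\prod N_j$.

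For the upper bound on rank, suppose first that every factor is a balanced form. The product of those of type 2 is covered by Proposition \ref{upper}. A factor of type 1 has $\epsilon_j=0$ and rank at most $N_j$, so it multiplies both the required bound and our decomposition by $N_j$. This settles the case of forms, and polarising some of them cannot increase the rank.

Finally, suppose that some factors are pencils. Expand each of these as in Proposition \ref{split}, so that $T$ becomes a sum of pushforwards of products of forms. The required bound is
\begin{displaymath}
\prod_j N_j+\sum_j N_j\epsilon_j\prod_{l\neq j}N_l,
\end{displaymath}
which is linear in each pair $(N_j,N_j\epsilon_j)$ separately. The bounds for the summands therefore add up to the bound for $T$.

The last assertion follows on comparing with the case $k=1$.
\end{proof}

In particular, for binary forms the tensor rank of a product equals its partially symmetric rank. Also, since $\prod(1+\epsilon_j)=1+\sum\epsilon_j$ only when at most one $\epsilon_j$ is non-zero, we can say exactly when rank is multiplicative.

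\begin{corollary}
For factors as in \textnormal{\textbf{Theorem \ref{main}}}, we have $R(T)=\prod R(T_j)$ if and only if at most one factor has rank greater than its border rank.
\end{corollary}

For monomials, Example \ref{examples} makes the formula explicit.

\begin{corollary}
Let $a_j\geq b_j\geq 1$ and $n_j\geq 1$. Then
\begin{displaymath}
R\Big(\bigotimes_{j=1}^k x_0^{a_j}(x_1\cdots x_{n_j})^{b_j}\Big)
=\prod_{j=1}^k(b_j+1)^{n_j}\cdot\Big(1+\sum_{j=1}^k\frac{a_j-b_j}{b_j+1}\Big).
\end{displaymath}
\end{corollary}

\begin{example}\leavevmode
\begin{itemize}
\item[$\bullet$] Taking every $n_j=1$ gives the rank of every monomial on a product of projective lines (a factor which is a pure power has no effect). For two factors we find
\begin{displaymath}
R(x_0^ax_1^b\otimes x_0^{a'}x_1^{b'})=(a+1)(b'+1)+(b+1)(a'+1)-(b+1)(b'+1),
\end{displaymath}
so the upper bound of \textnormal{\cite{gal}} is always attained. Taking every $b_j=1$ as well, we find that the upper bound of \textnormal{\cite{ccs}} is attained.
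\item[$\bullet$] The product $x_1\cdots x_p\otimes x_1\cdots x_q$ has rank and border rank $2^{p+q-2}$.
\end{itemize}
\end{example}

\begin{remark}
The theorem does not cover singular pencils. Nor does it cover a monomial whose exponents, after a largest one has been removed, are not all equal. We do not know whether the formula holds for these.
\end{remark}

\subsection{Tensors of minimal border rank}

It is shown in \cite{cjz}, by interpolation, that for any tensor $T$ there is a constant $q$ with
\begin{equation}\label{interpolation}
R(T^{\otimes k})\leq(qk+1)\,\br(T)^k\qquad\textnormal{for all }k.
\end{equation}
Our lower bound used nothing about the factors except their ladders. We can use this to show that the factor linear in $k$ is needed for a much larger class of tensors.

\begin{definition}
A tensor of format $(\bp^{N-1}\times\bp^{N-1}\times\bp^{m-1},\co(1,1,1))$ has {\em minimal border rank} if its slices have no common non-zero kernel vector, their images span $\bc^N$, and its border rank is $N$.
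\end{definition}

\begin{theorem}\label{powers}
If $T$ has minimal border rank $N$ and $R(T)>N$, then
\begin{displaymath}
R(T^{\otimes k})\geq N^k+kN^{k-1}\qquad\textnormal{for all }k\geq 1.
\end{displaymath}
Together with \textnormal{(\ref{interpolation})}, this gives $R(T^{\otimes k})=\Theta(kN^k)$.
\end{theorem}

\begin{proof}
Take $E_0=\co(1,0,0)$ and $H_1=\co(0,0,1)$. By the conditions on the slices, both flattenings are $\bc^N$, and $y$ acts by $T(y)$. By Propositions \ref{stack} and \ref{lower}, it suffices to find $y$ with non-zero defect.

Suppose that some slice is invertible, and choose bases making it the identity. As $\br(T)=N$, the slices commute, by Strassen's bound $\br(T)\geq N+\frac12\operatorname{rank}[T(y),T(y')]$ from \cite{str}. They are not all diagonalisable, since otherwise they would be simultaneously so and $T$ would have rank $N$. After subtracting a multiple of the identity, we obtain a slice $T(y)$ having a nilpotent Jordan block of size at least 2. Every slice preserves $K=\ker T(y)$, and $\im T(y)+K\neq\bc^N$. So $y$ has non-zero defect.

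Suppose instead that no slice is invertible, and choose $T(y)$ of greatest rank. Every slice $T(x)$ maps $K$ into $\im T(y)$, since otherwise $T(y+tx)$ would have greater rank for small $t\neq 0$ (as in \cite{fla}). The defect is then the corank of $T(y)$, which is non-zero.
\end{proof}

By \textbf{Theorem \ref{main}}, equality holds for every regular pencil with exactly one invariant factor having a repeated root. The lower bound is therefore the best possible for every $N\geq 2$ and every $k$.

\begin{thebibliography}{99}

\bibitem{bbcg} E. Ballico, A. Bernardi, M. Christandl and F. Gesmundo, \textit{On the partially symmetric rank of tensor products of W-states and other symmetric tensors}, Rend. Lincei Mat. Appl. 30 (2019); arXiv:1803.01623.

\bibitem{bbgov} E. Ballico, A. Bernardi, F. Gesmundo, A. Oneto and E. Ventura, \textit{Geometric conditions for strict submultiplicativity of rank and border rank}, Ann. Mat. Pura Appl. 200 (2021).

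\bibitem{bea} A. Beauville, \textit{An introduction to Ulrich bundles}, Eur. J. Math. 4 (2018).

\bibitem{bcms} M. Bhat, E. Carlini, S. K. Masuti and R. Sebastian, \textit{Waring rank of certain complete intersection forms}, arXiv:2610.18346.

\bibitem{ccs} S. Canino, A. Casarotti and P. Santarsiero, \textit{A new bound on the rank of tensor product of W-states}, arXiv:2512.05828.

\bibitem{ccg} E. Carlini, M. V. Catalisano and A. V. Geramita, \textit{The solution to the Waring problem for monomials and the sum of coprime monomials}, J. Algebra 370 (2012).

\bibitem{cf} L. Chen and S. Friedland, \textit{The tensor rank of tensor product of two three-qubit W states is eight}, Linear Algebra Appl. 543 (2018).

\bibitem{cgj} M. Christandl, F. Gesmundo and A. K. Jensen, \textit{Border rank is not multiplicative under the tensor product}, SIAM J. Appl. Algebra Geom. 3 (2019).

\bibitem{cjz} M. Christandl, A. K. Jensen and J. Zuiddam, \textit{Tensor rank is not multiplicative under the tensor product}, Linear Algebra Appl. 543 (2018).

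\bibitem{es} D. Eisenbud and F.-O. Schreyer, \textit{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. 16 (2003).

\bibitem{fla} H. Flanders, \textit{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962).

\bibitem{gal} M. Ga{\l}\k{a}zka, \textit{Multigraded apolarity}, Math. Nachr. 296 (2023); arXiv:1601.06211.

\bibitem{gri} D. Yu. Grigoriev, \textit{Multiplicative complexity of a pair of bilinear forms and of the polynomial multiplication}, Lecture Notes in Comput. Sci. 64, Springer, 1978.

\bibitem{hjkks} K. Han, J.-H. Ju, T. Kim, Y. Kim and S. Sim, \textit{Ranks of monomials and elementary symmetric polynomials}, arXiv:2612.34894.

\bibitem{ik} A. Iarrobino and V. Kanev, \textit{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{jaja} J. Ja'Ja', \textit{Optimal evaluation of pairs of bilinear forms}, SIAM J. Comput. 8 (1979).

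\bibitem{lo} J. M. Landsberg and G. Ottaviani, \textit{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. 192 (2013).

\bibitem{oed} L. Oeding, \textit{Border ranks of monomials}, arXiv:1608.02530.

\bibitem{rs} K. Ranestad and F.-O. Schreyer, \textit{On the rank of a symmetric form}, J. Algebra 346 (2011).

\bibitem{str} V. Strassen, \textit{Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983).

\bibitem{tei} Z. Teitler, \textit{Geometric lower bounds for generalized ranks}, arXiv:1406.5145.

\end{thebibliography}

\end{document}
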